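\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CatMon}{\mathsf{CatMon}_{\mathcal S}(\mathsf C)}
\newcommand{\Xmod}{\mathsf{Xmod}_{\mathcal S}(\mathsf C)}
\newcommand{\SimpMon}{\mathsf{Simp}^1\mathsf{Mon}_{\mathcal S}(\mathsf C)}

\begin{document}

\title[Moore length 1 and the Segal condition]
{Simplicial monoids of Moore length 1\\ and the Segal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
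B\"ohm proved that two structures, both defined relative to a class of spans
in a monoidal category and both subject to some invertibility conditions, are
equivalent:
\begin{itemize}
\item[-] internal categories in the category of monoids,
\item[-] simplicial monoids of Moore length 1.
\end{itemize}
We give a short proof in the same generality. The hypotheses exhibit each
Segal morphism of the simplicial monoid as a composite of three isomorphisms.
The composition law, the category axioms and the comparison with the nerve
then follow from the simplicial identities. No distributive laws are needed.
\end{abstract}

\maketitle

\section*{Introduction}

A crossed module of groups \cite{Whitehead} can be described as an internal
category in the category of groups \cite{BrownSpencer}, and also as a
simplicial group whose Moore complex vanishes above degree 1 \cite{Loday}.
The simplicial description was extended to cocommutative Hopf algebras by Emir
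\cite{Emir}. A proof of its analogue for internal groupoids in homological
categories is given by Afsa and Van der Linden in \cite{AfsaVdL}.

Categories of monoids are in general not homological, and they may lack both
pullbacks and a zero object. In \cite{I,II,III}, B\"ohm treated them by means
of pullbacks relative to a class of spans, in a theory that covers small
categories as well as bimonoids. Its concluding result is
\cite[Theorem 3.1]{III}, the equivalence between relative categories of
monoids and simplicial monoids of Moore length~1. In the proof given there, a
composition on the truncation of a simplicial monoid $S$ is obtained from a
criterion of \cite{II}, which is verified by comparing two distributive laws.
Then an isomorphism $w$ from $S$ to the nerve is defined recursively. Further
inductions show that $w$ is multiplicative (by a second comparison of
distributive laws), that it commutes with the degeneracies and with the faces,
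and that it is natural.

The aim of this note is to prove the same theorem without these computations.
We construct $w$ first, before any composition is available, and observe that
it sends a simplex to its string of consecutive edges. So it is the Segal
morphism, and all of the listed properties become formal.

In Section \ref{sec:Moore} we show that the hypotheses on the iterated kernels
of $S$ amount to the constancy of a single simplicial monoid $\Omega S$.
Section \ref{sec:Segal} deals with relative nerves and contains the main step,
Lemma \ref{lem:key}. The equivalence is deduced in Section
\ref{sec:equivalence}.

Several ingredients are borrowed. The functors of the equivalence and the
recursion for $w$ are B\"ohm's, and one component of $w$ is computed in
\cite[(3.6)]{III}. Proposition \ref{prop:Moore} condenses what is needed from
\cite[Corollary 1.9 and Proposition 2.2]{III}, and Lemma \ref{lem:kernel} is
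a step of the original proof. Proposition \ref{prop:nerve} adapts to relative
pullbacks Grothendieck's characterization of nerves, see \cite{Segal}. The
construction $\Omega$ imitates the loop object of a simplicial group, defined
through the d\'ecalage \cite{Illusie}. The argument for Lemma \ref{lem:key} is
modelled on the split short five lemma for Schreier extensions of monoids
\cite{BMMS}. All four statements are proved below from the definitions.

\section{The Moore length and the loop object}\label{sec:Moore}

Throughout, $\mathsf C$ is a monoidal category with unit $I$. As in \cite{I},
juxtaposition denotes the monoidal product, a dot denotes composition, and $m$
and $u$ denote the multiplication and the unit of any monoid. For morphisms
$f\colon X\to M$ and $g\colon Y\to M$ into a monoid we put
$f*g:=m.fg\colon XY\to M$. Then
\begin{equation}\label{eq:star}
h.(f*g)=(h.f)*(h.g)\qquad\text{for any monoid morphism } h\colon M\to M'.
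\end{equation}

We fix a class $\mathcal S$ of spans in $\mathsf C$, and write $f\perp g$ if
the span with left leg $f$ and right leg $g$ belongs to $\mathcal S$. This
relation need not be symmetric. We assume that $\mathcal S$ is \emph{monoidal
and admissible} \cite[Definitions 2.1 and 2.5]{I}:
\begin{itemize}
\item[-] (POST) $f\perp g$ implies $f'.f\perp g'.g$;
\item[-] (PRE) $f\perp g$ implies $f.h\perp g.h$;
\item[-] (UNIT) $f\perp g$ whenever $f$ and $g$ have domain $I$;
\item[-] (MULT) $f\perp g$ and $f'\perp g'$ imply $ff'\perp gg'$.
\end{itemize}
A \emph{relative pullback} \cite[Definition 3.1]{I} of $f\colon A\to B$ and
$g\colon C\to B$ is an object $P=A\,\Box_B\,C$ with projections
$p_A\perp p_C$ to $A$ and $C$, such that $f.p_A=g.p_C$ and the following hold.
\begin{itemize}
\item[-] \emph{Universality.} If $x\perp y$ and $f.x=g.y$, then there is a
unique $h$ with $p_A.h=x$ and $p_C.h=y$.
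\item[-] \emph{Reflection.} If $p_A.h\perp r$ and $p_C.h\perp r$, then
$h\perp r$. If $r\perp p_A.h$ and $r\perp p_C.h$, then $r\perp h$.
\end{itemize}
By (PRE) and universality, the projections are jointly monic. If $f$ and $g$
are monoid morphisms, then the pairs $(p_A*p_A)\perp(p_C*p_C)$ and $u\perp u$
induce a multiplication and a unit on $P$. By joint monicity, this is the
unique monoid structure for which the projections are monoid morphisms.
For the same reason, a morphism $h$ from a monoid to $P$ is a monoid morphism
whenever $p_A.h$ and $p_C.h$ are.

The \emph{kernel} of a monoid morphism $f\colon M\to M'$ is the relative
pullback of $f$ and $u\colon I\to M'$, if it exists. Its projections are
denoted by $p$ and $p_I$. A commutative square of monoid morphisms induces a
unique monoid morphism between the kernels of two parallel sides, compatibly
with the projections. We call a monoid \emph{trivial} if its unit is
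invertible. An invertible $f$ has the trivial kernel $(I,u,1)$. Indeed,
$f.x=u.y$ forces $x=u.y$, and reflection holds because one projection is an
identity.

\begin{definition}
Let $S$ be a simplicial monoid in $\mathsf C$ whose last faces have kernels.
Its \emph{loop object} is the simplicial monoid
$$
(\Omega S)_n:=\ker(\partial_{n+1}\colon S_{n+1}\to S_n).
$$
A monotone map $\alpha\colon[r]\to[n]$ acts by the morphism induced by the
square $\partial_{r+1}.S(\alpha^+)=S(\alpha).\partial_{n+1}$, where $\alpha^+$
extends $\alpha$ by $r+1\mapsto n+1$. Thus $\partial_j$ and $\sigma_j$ of
$\Omega S$ are induced by $\partial_j$ and $\sigma_j$ of $S$.
\end{definition}

In these terms, \cite[Assumption 1.1]{III} asks that all iterates $\Omega^kS$
exist, and the monoids introduced there are $S_n^{(k)}=(\Omega^kS)_{n-k}$. We
write $\sigma_j^{(k)}$ for the degeneracies of $\Omega^kS$. Following
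\cite[Definition 1.6]{III}, $S$ has \emph{Moore length 1} if all $\Omega^kS$
exist and $S_n^{(n)}$ is trivial for all $n\geq2$. (The inverse of the unit is
then $p_I$, since $p_I.u=1$.) The canonical morphisms of \cite[(2.1)]{III} are
$$
y_{(n,k)}:=p*\sigma^{(k)}_{n-k-1}\colon\
S_n^{(k+1)}S_{n-1}^{(k)}\to S_n^{(k)},\qquad 0\leq k<n.
$$

Call a simplicial monoid $T$ \emph{constant} if all of its operators are
invertible. Since $[0]$ is terminal in $\Delta$, this holds as soon as the
unique operator $T_0\to T_n$ is invertible for every $n$.

\begin{proposition}\label{prop:Moore}
For a simplicial monoid $S$ the following are equivalent.
\begin{itemize}
\item[(i)] $S$ has Moore length 1 and $y_{(n,k)}$ is invertible for all
$1\leq k<n$.
\item[(ii)] $\Omega S$ exists and is constant.
\end{itemize}
\end{proposition}

\begin{proof}
Since $y_{(n,k)}.u1=\sigma^{(k)}_{n-k-1}$, whenever $S_n^{(k+1)}$ is trivial we
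have
\begin{equation}\label{eq:y_sigma}
y_{(n,k)}\text{ is invertible}\iff
\sigma^{(k)}_{n-k-1}\colon S_{n-1}^{(k)}\to S_n^{(k)}\text{ is invertible.}
\end{equation}

Assume (i). We show by induction on $n-k$ that $S_n^{(k)}$ is trivial for
$2\leq k\leq n$. For $n=k$ this is assumed. For $n>k$, both $S_n^{(k+1)}$ and
$S_{n-1}^{(k)}$ are trivial by induction, hence so is $S_n^{(k)}$ by
\eqref{eq:y_sigma}. Now \eqref{eq:y_sigma} for $k=1$ shows that the last
degeneracies of $\Omega S$ are invertible. So are their composites
$(\Omega S)_0\to(\Omega S)_n$, which proves (ii).

Assume (ii). Isomorphisms have trivial kernels, so the loop object of a
constant simplicial monoid exists and consists of trivial monoids. In
particular it is constant again. Hence $\Omega^kS$ exists and is constant for
all $k\geq1$, and it consists of trivial monoids for $k\geq2$. Together with
\eqref{eq:y_sigma} this gives (i).
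\end{proof}

\section{Invertibility of the Segal morphisms}\label{sec:Segal}

From now on we also impose \cite[Assumption 4.1]{I}:

\begin{assumption}\label{ass:pb}
The relative pullback of $f\colon A\to B$ and $g\colon C\to B$ exists whenever
$1_A\perp f$ and $g\perp1_C$.
\end{assumption}

By a \emph{graph} we mean monoid morphisms $s,t\colon A\to B$ and
$i\colon B\to A$ such that $s.i=t.i=1$. It has its \emph{legs in $\mathcal S$}
if $1_A\perp s$ and $t\perp1_A$. Fix such a graph. For $n\geq1$, an
\emph{$n$-string} on an object $X$ is a tuple $(a_n,\dots,a_1)$ of morphisms
$X\to A$ such that
$$
s.a_{j+1}=t.a_j\quad(1\leq j<n),\qquad\qquad a_k\perp a_j\quad(k>j).
$$
Its \emph{vertices} $v_0,\dots,v_n$ are given by $v_{j-1}=s.a_j$ and
$v_j=t.a_j$. They satisfy
\begin{equation}\label{eq:vertex}
a_k\perp v_j\quad(k>j),\qquad\qquad v_j\perp a_k\quad(k\leq j).
\end{equation}
For $k=j+1$ and $k=j$ this follows from $1\perp s$ and $t\perp1$ by (PRE).
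Otherwise it follows from $a_k\perp a_{j+1}$ or $a_j\perp a_k$ by (POST).

\begin{lemma}\label{lem:strings}
The iterated relative pullbacks $A_1:=A$ and $A_n:=A\,\Box_B\,A_{n-1}$ exist.
Their projections $\pi_n,\dots,\pi_1\colon A_n\to A$, listed from left to
right, are monoid morphisms with the following properties.
\begin{itemize}
\item[(1)] The assignment $h\mapsto(\pi_n.h,\dots,\pi_1.h)$ is a bijection
from the morphisms $X\to A_n$ to the $n$-strings on $X$.
\item[(2)] We have $r\perp h$ if and only if $r\perp\pi_j.h$ for all $j$; and
$h\perp r$ if and only if $\pi_j.h\perp r$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $n=1$ is trivial; assume the claim for $n-1$. By \eqref{eq:vertex}
and (2), $t.\pi_{n-1}\perp1_{A_{n-1}}$. So the relative pullback $A_n$ of $s$
and $t.\pi_{n-1}$ exists. A morphism into it is a pair $a_n\perp h$ with
$s.a_n=t.\pi_{n-1}.h$. By (1) and (2) for $n-1$, this is the same as an
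$n$-string. Property (2) for $n$ follows from reflection and (POST).
\end{proof}

We identify morphisms into $A_n$ with strings, and put $A_0:=B$. Since the
$\pi_j$ are jointly monic, a string of monoid morphisms is a monoid morphism.

For $0\leq j\leq n$, inserting $i.v_j$ at the vertex $v_j$ turns an $n$-string
into an $(n+1)$-string, by \eqref{eq:vertex}. This defines monoid morphisms
$\sigma_j\colon A_n\to A_{n+1}$, where $\sigma_0:=i$ for $n=0$. The kernel $K$
of $s$ exists by (UNIT) and Assumption \ref{ass:pb}. The canonical morphisms of
the graph, as in \cite[Theorem 3.1]{III}, are
\begin{equation}\label{eq:q}
q_n:=(\sigma_0^{n-1}.p)*\sigma_{n-1}\colon\ KA_{n-1}\to A_n,\qquad n\geq1,
\end{equation}
where $\sigma_0^{n-1}\colon A\to A_n$ is the $(n-1)$-fold composite.

Let $d\colon A_2\to A$ be a monoid morphism, written $a\circ b:=d.(a,b)$, such
that
\begin{equation}\label{eq:st}
s.(a\circ b)=s.b,\qquad t.(a\circ b)=t.a.
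\end{equation}
Replacing two adjacent entries $a_{j+1},a_j$ of a string by $a_{j+1}\circ a_j$
gives a string again, by Lemma \ref{lem:strings}~(2) and (POST). So the
following unpacked form of \cite[Definition 4.9]{I} makes sense.

\begin{definition}
A \emph{relative category} of monoids is a graph with legs in $\mathcal S$,
together with a monoid morphism $d$ satisfying \eqref{eq:st} and
\begin{equation}\label{eq:cat}
a\circ(i.s.a)=a=(i.t.a)\circ a,\qquad(a\circ b)\circ c=a\circ(b\circ c)
\end{equation}
for all $1$-strings $a$ and all $3$-strings $(a,b,c)$, respectively. A
\emph{relative functor} is a pair of monoid morphisms $B\to B'$ and $A\to A'$
preserving $s$, $t$, $i$ and $\circ$.
\end{definition}

The \emph{nerve} of a relative category consists of the monoids $A_n$, the
above degeneracies $\sigma_j$, and the following faces. On $A_1$ we put
$\partial_0=t$ and $\partial_1=s$. On $A_n$ for $n\geq2$, the face $\partial_0$
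deletes $a_1$, the face $\partial_n$ deletes $a_n$, and for $0<j<n$ the face
$\partial_j$ replaces $a_{j+1},a_j$ by $a_{j+1}\circ a_j$. These are monoid
morphisms. The simplicial identities are equalities of strings, and they hold
entry by entry by \eqref{eq:st} and \eqref{eq:cat}, just as for an ordinary
category.

\begin{lemma}\label{lem:kernel}
The loop object of a nerve exists and is constant.
\end{lemma}

\begin{proof}
For $n\geq2$ put $p_n:=\sigma_0^{n-1}.p=(p,u.p_I,\dots,u.p_I)\colon K\to A_n$.
We claim that $(K,p_n,p_I)$ is a kernel of $\partial_n$. We have
$\partial_n.p_n=u.p_I$, and $p_n\perp p_I$ by (POST). Suppose that a string
$a$ and a morphism $y\colon X\to I$ satisfy $a\perp y$ and $\partial_n.a=u.y$.
Then $a=(a_n,u.y,\dots,u.y)$, so $s.a_n=u.y$ and $a_n\perp y$. Hence there is
$h\colon X\to K$ with $p.h=a_n$ and $p_I.h=y$, and it satisfies $p_n.h=a$.
Uniqueness and reflection are inherited from $(K,p,p_I)$, because
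$\pi_n.p_n=p$. With these kernels, every operator of the loop object out of
degree $0$ is the identity of $K$.
\end{proof}

Any simplicial monoid $S$ has the graph
$(A,B,s,t,i):=(S_1,S_0,\partial_1,\partial_0,\sigma_0)$. For
$0\leq j\leq k\leq n$, let the \emph{edge} $e_{jk}\colon S_n\to A$ be the
operator of the map $[1]\to[n]$ with values $j,k$. Thus
\begin{equation}\label{eq:edges}
e_{jk}.S(\alpha)=e_{\alpha(j)\alpha(k)}\qquad\text{for any monotone map }
\alpha.
\end{equation}
The operators $S_n\to B$ of the vertices $j$ and $k$ are $s.e_{jk}$ and
$t.e_{jk}$, so $e_{jj}=i.s.e_{jk}$ and $e_{kk}=i.t.e_{jk}$. We abbreviate
$e_j:=e_{j-1,j}$ and call $(e_n.x,\dots,e_1.x)$ the \emph{spine} of a morphism
$x\colon X\to S_n$.

\begin{definition}
A simplicial monoid $S$ satisfies the \emph{Segal condition} if its graph has
legs in $\mathcal S$ and, for each $n\geq1$, there is an isomorphism
$w_n\colon S_n\to A_n$ in $\mathsf C$ such that $\pi_j.w_n=e_j$ for
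$1\leq j\leq n$.
\end{definition}

\begin{proposition}\label{prop:nerve}
The nerve is a fully faithful functor from relative categories of monoids to
simplicial monoids. If $S$ satisfies the Segal condition, then it is isomorphic
to the nerve of a relative category whose graph is that of $S$.
\end{proposition}

\begin{proof}
A relative functor acts on strings entry by entry, and this action commutes
with faces and degeneracies. Conversely, in a nerve $e_j=\pi_j$. So any
simplicial morphism $f$ between nerves has $f_n=(f_1.\pi_n,\dots,f_1.\pi_1)$,
and $(f_0,f_1)$ is a relative functor because $s$, $t$, $i$ and $d$ are
simplicial operators. This proves the first claim.

Let $S$ satisfy the Segal condition. Each $w_n=(e_n,\dots,e_1)$ is a string of
monoid morphisms, hence a monoid isomorphism. Put $d:=e_{02}.w_2^{-1}$, so that
$e_{12}\circ e_{01}=e_{02}$ on $S_2$. By \eqref{eq:edges}, on every $S_n$ we
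have
\begin{equation}\label{eq:triangle}
e_{kl}\circ e_{jk}=e_{jl}\qquad(j\leq k\leq l).
\end{equation}
Every $n$-string factors through $w_n$, so it suffices to check the axioms on
these strings. For \eqref{eq:st} note that $s.e_{02}=s.e_{01}$ and
$t.e_{02}=t.e_{12}$. The unit laws are \eqref{eq:triangle} on $S_1$ for
$(j,k,l)=(0,0,1)$ and $(0,1,1)$. Associativity holds since both bracketings of
$e_{23}\circ e_{12}\circ e_{01}$ equal $e_{03}$.

Finally, \eqref{eq:edges} shows how the spine of each face and degeneracy
arises from $(e_n,\dots,e_1)$. For $\sigma_j$ we insert $e_{jj}=i.v_j$. For
$\partial_0$ or $\partial_n$ we delete $e_1$ or $e_n$. For an inner face
$\partial_j$ we replace $e_{j+1},e_j$ by $e_{j-1,j+1}=e_{j+1}\circ e_j$. These
are the rules defining the nerve, so $w$, with $w_0:=1$, is a simplicial
isomorphism.
\end{proof}

If the graph of $S$ has legs in $\mathcal S$, then formula \eqref{eq:q} can
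also be read with the degeneracies of $S$. This gives morphisms
$$
z_n:=(\sigma_0^{n-1}.p)*\sigma_{n-1}\colon\ KS_{n-1}\to S_n,\qquad n\geq1.
$$

\begin{lemma}\label{lem:key}
Let $S$ be a simplicial monoid whose graph has legs in $\mathcal S$. If all
$z_n$ and all $q_n$ are invertible, then $S$ satisfies the Segal condition.
\end{lemma}

\begin{proof}
Put $w_1:=1$. Let $n\geq2$ and suppose that $w_{n-1}$ has been found. Define
the isomorphism $w_n$ by the square
$$
\xymatrix@C=45pt{
KS_{n-1}\ar[r]^-{z_n}\ar[d]_-{1w_{n-1}} & S_n\ar@{-->}[d]^-{w_n}\\
KA_{n-1}\ar[r]_-{q_n} & A_n .}
$$
By \eqref{eq:star},
\begin{align*}
\pi_j.w_n.z_n&=(\pi_j.\sigma_0^{n-1}.p)*(\pi_j.\sigma_{n-1}.w_{n-1}),\\
e_j.z_n&=(e_j.\sigma_0^{n-1}.p)*(e_j.\sigma_{n-1}).
\end{align*}
The first factors agree, because the string $\sigma_0^{n-1}\colon A\to A_n$
and the spine of $\sigma_0^{n-1}\colon S_1\to S_n$ are both
$(1,i.s,\dots,i.s)$. The second factors agree, because the string
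$\sigma_{n-1}.w_{n-1}$ and the spine of $\sigma_{n-1}\colon S_{n-1}\to S_n$ are
both $(i.t.e_{n-1},e_{n-1},\dots,e_1)$. Cancelling $z_n$ we obtain
$\pi_j.w_n=e_j$.
\end{proof}

\section{Equivalence with relative categories}\label{sec:equivalence}

\begin{theorem}[{\cite[Theorem 3.1]{III}}]\label{thm:main}
Let $\mathcal S$ be a monoidal admissible class of spans in a monoidal category
$\mathsf C$, satisfying Assumption \ref{ass:pb}. The nerve is an equivalence
between the following categories.
\begin{itemize}
\item[-] $\CatMon$, whose\\
\underline{objects} are the relative categories of monoids in $\mathsf C$ for
which $q_n$ is invertible for all $n\geq1$;\\
\underline{morphisms} are the relative functors.
\item[-] $\SimpMon$, whose\\
\underline{objects} are the simplicial monoids $S$ in $\mathsf C$ such that
\begin{itemize}
\item[(a)] $S$ has Moore length 1,
\item[(b)] the graph of $S$ has its legs in $\mathcal S$,
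\item[(c)] $y_{(n,k)}$ and $q_n$ are invertible for all $0\leq k<n$;
\end{itemize}
\underline{morphisms} are the morphisms of simplicial monoids.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $S$ satisfies (b) and that $\Omega S$ exists and is constant. The
operator $\kappa_n\colon K=(\Omega S)_0\to(\Omega S)_{n-1}=S_n^{(1)}$ is then
invertible, and $p.\kappa_n=\sigma_0^{n-1}.p$. Thus
$z_n=y_{(n,0)}.\kappa_n1$, so $z_n$ is invertible if and only if $y_{(n,0)}$
is. By Proposition \ref{prop:Moore}, the objects of $\SimpMon$ are therefore
exactly the simplicial monoids $S$ with the following property:
\begin{equation}\label{eq:objects}
\begin{gathered}
\text{(b) holds, $\Omega S$ exists and is constant,}\\
\text{and all $z_n$ and $q_n$ are invertible.}
\end{gathered}
\end{equation}

The nerve of an object of $\CatMon$ satisfies \eqref{eq:objects}, by Lemma
\ref{lem:kernel} and because $z_n=q_n$ in a nerve. So Proposition
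\ref{prop:nerve} gives a fully faithful functor $\CatMon\to\SimpMon$.

Conversely, if $S$ satisfies \eqref{eq:objects}, then it satisfies the Segal
condition by Lemma \ref{lem:key}. By Proposition \ref{prop:nerve}, $S$ is
isomorphic to the nerve of a relative category with the same graph. This
relative category lies in $\CatMon$, since the $q_n$ depend only on the graph.
Hence the functor is also essentially surjective.
\end{proof}

The inverse equivalence sends $S$ to its graph with the composition
$d=\partial_1.w_2^{-1}$. Since $d.q_2=\partial_1.z_2=p*1$, this is the
truncation functor of \cite{III}. The statement in \cite{III} also recalls the
earlier result \cite[Theorem 3.10]{II} that, under the same hypotheses,
$\CatMon$ is equivalent to the category $\Xmod$ of relative crossed modules.
That result was not used above. Composing the two equivalences gives
$\SimpMon\simeq\Xmod$.

\begin{remark}
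Condition (b) says that $1\perp\partial_1$ and $\partial_0\perp1$ on $S_1$. In
\cite{III} these two spans are displayed with their left and right legs
exchanged. This makes no difference if $\perp$ is symmetric, as it is in the
examples of \cite{III}. In general, our orientation is the one required by the
statement and the proof given there. Indeed, the formula for $q_2$ involves the
morphisms $(1,\sigma_0.\partial_1)$ and $(\sigma_0.\partial_0,1)$ from $S_1$ to
$S_1\,\Box_{S_0}\,S_1$. By (PRE) and (POST), these can exist only if
$1\perp\partial_1$ and $\partial_0\perp1$.
\end{remark}

\begin{example}
Take the class of all spans in the Cartesian monoidal category of sets. For a
simplicial group, each $y_{(n,k)}$ and each $q_n$ is the multiplication map
$\ker f\times H\to G$ of a split epimorphism of groups $f\colon G\to H$, hence
a bijection. So (b) and (c) hold automatically, and Theorem \ref{thm:main}
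restricts to the equivalence in \cite{Loday} between internal categories in
groups and simplicial groups of Moore length 1. The specializations to small
categories, bimonoids and cocommutative Hopf monoids are described in
\cite[Section 3]{III}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AfsaVdL}
F. Afsa and T. Van der Linden,
\emph{Higher \v{C}ech derived functors via Galois theory},
arXiv:2610.32507.

\bibitem{I}
G. B\"ohm,
\emph{Crossed modules of monoids I. Relative categories},
arXiv:1803.03418.

\bibitem{II}
G. B\"ohm,
\emph{Crossed modules of monoids II. Relative crossed modules},
arXiv:1803.04124.

\bibitem{III}
G. B\"ohm,
\emph{Crossed modules of monoids III. Simplicial monoids of Moore length 1},
arXiv:1803.04622.

\bibitem{BMMS}
D. Bourn, N. Martins-Ferreira, A. Montoli and M. Sobral,
\emph{Schreier split epimorphisms between monoids},
Semigroup Forum 88 (2014), 739--752.

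\bibitem{BrownSpencer}
R. Brown and C. B. Spencer,
\emph{$\mathcal G$-groupoids, crossed modules and the fundamental groupoid of a
topological group},
Indag. Math. 38 (1976), 296--302.

\bibitem{Emir}
K. Emir,
\emph{The Moore complex of a simplicial cocommutative Hopf algebra},
Theory Appl. Categ. 37 (2021), 189--226.

\bibitem{Illusie}
L. Illusie,
\emph{Complexe cotangent et d\'eformations II},
Lecture Notes in Math. 283, Springer, 1972.

\bibitem{Loday}
J.-L. Loday,
\emph{Spaces with finitely many non-trivial homotopy groups},
J. Pure Appl. Algebra 24 (1982), 179--202.

\bibitem{Segal}
G. Segal,
\emph{Classifying spaces and spectral sequences},
Publ. Math. IH\'ES 34 (1968), 105--112.

\bibitem{Whitehead}
J. H. C. Whitehead,
\emph{Combinatorial homotopy II},
Bull. Amer. Math. Soc. 55 (1949), 453--496.

\end{thebibliography}

\end{document}
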